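\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\wN}{\widetilde N}
\newcommand{\one}{\mathbf 1}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Neumann localization without a Dirichlet hypothesis]{Localization and extrapolation of parabolic $L^p$ Neumann problems without a Dirichlet hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
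Let $L=-\partial_t+\divg(A\nabla\cdot)$ have bounded measurable coefficients on a bounded or unbounded Lipschitz cylinder. We prove that solvability of the $L^p$ Neumann problem alone implies the localization estimate in $L^q$ for $1\le q\le\min(p,q_0)$, where $q_0>1$ depends only on the ellipticity and the domain. Solvability in the Hardy space and in $L^q$, $1<q<p$, follows. In dimensions $n\ge5$ the restriction to exponents near $1$ is necessary: for each $q>1$ there is an operator whose Neumann problem is solvable in every $L^p$ and for which localization fails in $L^q$. We also show that the Neumann problem can be solvable in every $L^p$ while the adjoint Dirichlet problem is solvable in none.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find out how much localization follows from the solvability of a parabolic Neumann problem alone. We consider
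\[
Lu=-\partial_tu+\divg(A\nabla u)\quad\text{in }\Omega=\OO\times\R,
\]
where $\OO\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain or the region above a Lipschitz graph. The matrix $A(X,t)$ is real and measurable, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$. A constant is called \emph{structural} if it depends only on $n,\lambda,\Lambda$ and the Lipschitz character of $\OO$.

The estimate in question is
\begin{equation}\label{loc}
\|\wN(|\nabla u|\one_{J_r})\|_{L^q(\pom)}\le Cr^{(n+1)/q}\Big(\fint_{J_{2r}\cap\Omega}|\nabla u|^2\Big)^{1/2}.
\end{equation}
Here $J_r$ is any backward parabolic cube centered on $\pom$, and $u$ is any solution in $J_{2r}\cap\Omega$ with zero Neumann data on $J_{2r}\cap\pom$.

Dindo\v s, Li and Pipher \cite{DLP} proved \eqref{loc} with $q=p$ under two hypotheses: solvability of the Neumann problem $(N)_p$ for $L$, and of the Dirichlet problem $(D)^*_{p'}$ for $L^*$. They deduced $(N)_q$ for $1<q<p$ on graph domains. Dindo\v s and Liu \cite{DL} extended this to bounded cylinders under the same hypotheses, and remarked that the Dirichlet hypothesis seems necessary. In the earlier elliptic theory, Kenig and Pipher \cite{KP1} assumed the Regularity problem in addition to the Neumann problem, and Feneuil and Li \cite{FL1} weakened this to the adjoint Dirichlet problem.

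Our main result has no such hypothesis.

\begin{theorem}\label{T1}
There is a structural constant $q_0>1$ with the following property. If $(N)_p$ is solvable for some $p\in(1,\infty)$, then \eqref{loc} holds for all $1\le q\le\min(p,q_0)$. The constant $C$ depends only on $p$, the constant in $(N)_p$ and structural constants.
\end{theorem}

In particular, for $p\le q_0$ the Dirichlet hypothesis can simply be deleted from the localization theorem of \cite{DLP}.

\begin{remark}
The proofs in \cite{FL1,DLP} pass from an interior source to a boundary source by solving a Dirichlet problem. We instead trade only a fixed fraction of an interior source for a bounded boundary source. What remains is again an interior source, and it is smaller in a weighted norm. This is a version of Doeblin's minorization argument for Markov chains.
\end{remark}

As an application, the Dirichlet hypothesis disappears from the extrapolation theorems of \cite{DLP,DL}, in their whole range.

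\begin{theorem}\label{T2}
If $(N)_p$ is solvable for some $p\in(1,\infty)$, then $(N)_q$ is solvable for all $1<q<p$. Moreover, the map from the Neumann datum to $\wN(\nabla u)$ is of weak type $(1,1)$ and is bounded from the atomic Hardy space to $L^1(\pom)$.
\end{theorem}

One would like to have $q=p$ in Theorem \ref{T1} for every $p$. This is false.

\begin{theorem}\label{T3}
Let $n\ge5$, $q>1$ and $\Omega=\R^n_+\times\R$. There is a symmetric, time independent, bounded and uniformly elliptic $A$ such that:
\begin{enumerate}
\item $(N)_p$ is solvable for every $p\in(1,\infty)$;
\item there is a time independent solution $u$ in $J_4(0)\cap\Omega$, with finite energy and zero Neumann data, for which $\wN(|\nabla u|\one_{J_2(0)})\notin L^q(\pom)$.
\end{enumerate}
\end{theorem}

So for $n\ge5$ the form of Theorem \ref{T1} is optimal: $q_0$ must tend to $1$ as the ellipticity degenerates. We do not determine the best $q_0$, and we do not know whether such examples exist for $2\le n\le4$. The example is also an elliptic one, as one sees by applying $(N)_p$ to $g(x)\one_{|t|<T}$ and letting $T\to\infty$. It should be compared with \cite{FL2}, where it is noted that no example separating the Neumann problem from the Poisson--Neumann problem, which implies localization, was known. The construction builds on the counterexamples to unique continuation of Pli\'s \cite{Pl}, Miller \cite{Mi} and Filonov \cite{Fi}.

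Finally, Theorems \ref{T1} and \ref{T2} cannot be reduced to \cite{DLP} by first proving Dirichlet solvability for some exponent.

\begin{theorem}\label{T4}
Let $n\ge2$, $\eps>0$ and $\Omega=\R^n_+\times\R$. There is a function $a(x_n,t)$, smooth in $\Omega$, with $|a-1|\le\eps$, such that for $A=\operatorname{diag}(1,\dots,1,a)$ and every $p\in(1,\infty)$ the problem $(N)_p$ is solvable and $(D)^*_{p'}$ is not.
\end{theorem}

Elliptic examples separating the two problems at a fixed exponent are in \cite{KP2}. The singular measure in Theorem \ref{T4} is a Riesz product, in the tradition of \cite{MM,FK}.

\section{Definitions}

For $Z=(X,t)$ let $Q'_r(X)$ be the cube in $\R^n$ with center $X$ and half-side $r$, and put
\[
Q_r(Z)=Q'_r(X)\times(t-r^2,t+r^2),\qquad J_r(Z)=Q_r'(X)\times(t-r^2,t).
\]
We write $\|Z\|=(|X|^2+|t|)^{1/2}$, $\delta(Z)=\delta(X)=\dist(X,\partial\OO)$ and $R_0=\operatorname{diam}\OO\le\infty$. For $\xi\in\pom$ let $\Delta_r(\xi)=Q_r(\xi)\cap\pom$. The surface measure satisfies $\sigma(\Delta_r)\approx r^2\min(r,R_0)^{n-1}$. Averages and suprema over cubes are taken over their intersections with $\Omega$.

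With $Q_Z=Q_{\delta(Z)/(8\sqrt n)}(Z)$, define
\[
\wN_m(F)(\xi)=\sup_{\|Z-\xi\|<2\delta(Z)}\Big(\fint_{Q_Z}|F|^m\Big)^{1/m},\qquad \wN=\wN_2 .
\]
Changing the aperture or the size of the Whitney cubes $Q_Z$ gives equivalent $L^q$ norms. If $F$ is supported in $Q_r(\xi)$ with $\xi\in\pom$, then $\wN_m(F)$ is supported in $\Delta_{Cr}(\xi)$. The uncentered Hardy--Littlewood maximal operator on $\pom$ is denoted by $\MM$.

A \emph{null solution} in an open set $U\subset\R^{n+1}$ is a weak solution of $Lu=0$ in $U\cap\Omega$ with zero Neumann data on $U\cap\pom$.

Let $K(Z,Z')$ be the Neumann heat kernel of $L$. For a finite measure $\mu$ on $\Omega$ and a bounded, compactly supported $g$ on $\pom$, put
\[
K\mu=\int_\Omega K(\cdot,Z')\,d\mu(Z'),\qquad Sg=\int_{\pom}K(\cdot,\xi)g(\xi)\,d\sigma(\xi).
\]
Thus $Sg$ is the solution with Neumann datum $g$ that vanishes for early times. We say that $(N)_p$ is solvable if
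\[
\|\wN(\nabla Sg)\|_{L^p(\pom)}\le C\|g\|_{L^p(\pom)}\quad\text{for all such }g.
\]
This agrees with the formulation by energy solutions in \cite{DLP}. Indeed, if $\int g=0$, then the energy solution is $Sg$ up to a constant, and such $g$ are dense among the energy data in $L^p$, in both norms. The condition $\int g=0$ is harmless, because subtracting a far future translate of $g$ does not change $Sg$ at earlier times.

We say that $(D)^*_{p'}$ is solvable if the energy solution $U$ of $L^*U=0$ with trace $\varphi\in C_c^\infty$ satisfies $\|N(U)\|_{p'}\le C\|\varphi\|_{p'}$. Here $N$ is the usual nontangential maximal function.

\section{Basic estimates}

The following estimates reduce, by flattening and even reflection, to interior ones. See \cite{Ar}, \cite[Section 3]{DLP}, and \cite{GS} for the higher integrability.

\begin{lemma}
There are structural constants $C_0\ge2$ and $\gamma,\eps_0>0$ such that, if $Z\in\overline\Omega$, $\rho\le r\le2R_0$, and $u$ is a null solution in $J_{C_0r}(Z)$, then
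\begin{gather}
\sup_{J_r}|u|+r\Big(\fint_{J_r}|\nabla u|^{2+\eps_0}\Big)^{1/(2+\eps_0)}\lesssim\fint_{J_{2r}}|u|,\label{moser}\\
\osc_{J_\rho}u\lesssim(\rho/r)^\gamma\sup_{J_r}|u|,\label{holder}\\
\osc_{J_r}u+r\Big(\fint_{J_r}|\nabla u|^2\Big)^{1/2}\lesssim r\fint_{J_{C_0r}}|\nabla u|.\label{poinc}
\end{gather}
The same holds for $L^*$ with time reversed.
\end{lemma}

The kernel $K(X,t;Y,s)$ vanishes for $t\le s$. For $t>s$ it has integral $1$ in $X$ and in $Y$, it has the semigroup property, and it obeys the Gaussian bound (see \cite{CK})
\begin{equation}\label{gauss}
0\le K(X,t;Y,s)\le C\min(t-s,R_0^2)^{-n/2}e^{-c|X-Y|^2/(t-s)}.
\end{equation}
Hence $K(Z,Z')\lesssim\min(\|Z-Z'\|,R_0)^{-n}$. Caccioppoli's inequality on dyadic annuli around $Z'$ then gives, for every cube $Q_r$ with $r\lesssim R_0$,
\begin{equation}\label{gradK}
\int_{Q_r\cap\Omega}|\nabla K(\cdot,Z')|\lesssim r .
\end{equation}

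\section{Proof of Theorem \ref{T1}}

We first write a local solution as the potential of a measure that is not concentrated near the boundary. The cutoff is a function of a solution, a device used by Cheeger and Colding \cite{CC}.

\begin{lemma}\label{rep}
There are structural constants $C_1$ and $\beta\in(0,\frac12]$ with the following property. Let $Z_0\in\overline\Omega$, $\rho\le2R_0$, and let $u$ be a null solution in $J_{C_1\rho}(Z_0)$ with $|u|\le1$. Then $u=K\mu$ in $J_\rho(Z_0)\cap\Omega$ for a signed measure $\mu$ on $\Omega$ with
\[
\int\max\{1,(\rho/\delta)^\beta\}\,d|\mu|\lesssim\rho^n .
\]
\end{lemma}

\begin{proof}
Write $Z_0=(X_0,t_0)$ and $I=(t_0-\rho^2,t_0)$, and put
\[
f(X,t)=\int_{\OO\cap Q'_{R\rho}(X_0)}K(X,t;Y,t_0-4\rho^2)\,dY .
\]
By \eqref{gauss} there is a structural $R$ such that, for $t\in\overline I$, we have $f\ge\frac34$ on $Q'_\rho(X_0)$ and $f\le\frac14$ outside $Q'_{2R\rho}(X_0)$. Take $C_1=2R+2C_0$. Let $\psi$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$.

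The function $U=u\psi(f)$ equals $u$ in $J_\rho(Z_0)\cap\Omega$. Both $u$ and $f$ are null solutions. By the chain rule, $U$ has zero Neumann data and satisfies, in $\OO\times I$,
\[
-LU=H:=-u\psi''(f)A\nabla f\cdot\nabla f-\psi'(f)(A\nabla u\cdot\nabla f+A\nabla f\cdot\nabla u).
\]
Duhamel's formula gives $U=K\mu$ in $\OO\times I$, where $\mu$ is the sum of $H\one_I\,dXdt$ and the measure $U\,dX$ on the slice $t=t_0-\rho^2$.

By \eqref{moser}, the $L^{1+\eps_0/2}$ average of $H$ over $Q'_{2R\rho}(X_0)\times I$ is $O(\rho^{-2})$. Since $\delta^{-b}$ is locally integrable for $b<1$, H\"older's inequality gives the claim for small $\beta$.
\end{proof}

The main step is an estimate for the Neumann kernel with an interior pole.

\begin{proposition}\label{main}
There is a structural $\alpha_0\in(0,\beta]$ with the following property. Suppose that $(N)_p$ is solvable, $1<q\le p$, $\alpha:=(n+1)/q'\le\alpha_0$ and $R_0\ge\frac12$. Let $\xi_0\in\pom$ and $T=Q_2(\xi_0)\cap\Omega$. Then, for all $Z'\in\Omega$,
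\[
\|\wN_1(|\nabla K(\cdot,Z')|\one_T)\|_{L^q(\pom)}\le CW(Z'),\qquad W:=\min(\delta,1)^{-\alpha}.
\]
\end{proposition}

\begin{proof}
Fix $\kappa>0$. Let $\|F\|_*$ be the $L^q$ norm of $\wN_1(F\one_T)$, with the supremum restricted to $\delta(Z)\ge\kappa$. Put
\[
M=\sup_{Z'\in\Omega}\|\nabla K(\cdot,Z')\|_*/W(Z').
\]
This is finite by \eqref{gradK}. It suffices to bound $M$ independently of $\kappa$. Minkowski's inequality gives
\begin{equation}\label{mink}
\|\nabla K\mu\|_*\le M\int W\,d|\mu| .
\end{equation}
Together with Lemma \ref{rep}, this shows that for $\rho\le1$ and any null solution $u$ in $J_{C_1\rho}$,
\begin{equation}\label{locM}
\|\nabla u\,\one_{J_\rho}\|_*\lesssim M\rho^{n-\alpha}\sup_{J_{C_1\rho}}|u| .
\end{equation}

Fix $Z'=(Y,s)$. Let $r=\delta(Y)$, let $y\in\partial\OO$ be a point nearest to $Y$, and put $s_1=s+2r^2$.

\smallskip\noindent\emph{Step 1: a boundary source.}
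Let $g$ be the indicator of $(B(y,r)\cap\partial\OO)\times(s,s+r^2)$, normalized to have integral $1$. Put $w=Sg$ and $\Gamma=w(\cdot,s_1)$. Then
\[
\|g\|_p\approx r^{-(n+1)/p'},\qquad\int_\OO\Gamma=1,\qquad0\le\Gamma(X)\lesssim r^{-n}e^{-c|X-y|^2/r^2}.
\]
So there is a structural $\eps\in(0,1)$ such that the set $E=\{X\in\OO:\delta(X)\ge\eps r,\ |X-y|\le r/\eps\}$ satisfies
\begin{equation}\label{tail}
\int_{\OO\setminus E}\max\{1,(r/\delta)^{1/2}\}\,\Gamma\,dX\le\tfrac14 .
\end{equation}
We regard $\Gamma$ as a measure on the slice $t=s_1$. By the semigroup property, $K\Gamma=w\one_{t>s_1}$.

\smallskip\noindent\emph{Step 2: an interior Dirichlet problem.}
The Harnack chain condition provides a structural $\eps_1\in(0,1)$ and a domain
\[
\OO'\subset\{X\in\OO:\delta(X)\ge\eps_1r,\ |X-y|\le r/\eps_1\},
\]
made of finitely many cubes, in which each point of $E$ is joined to $Y$ by a chain of boundedly many balls of radius $\approx r$. Let $G$ be the Dirichlet Green function of $\OO'\times\R$ with pole $Z'$, extended by zero. Let $\omega$ be the parabolic measure for $L^*$ in $\OO'\times(-\infty,s_1)$ with pole $Z'$. This is a probability measure, and its part on the slice $t=s_1$ has density $G(\cdot,s_1)$. We have
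\begin{equation}\label{sweep}
K(\cdot,Z')=G\one_{t<s_1}+K\omega .
\end{equation}
Indeed, tested against $F\in C_c^\infty(\Omega)$, this is Green's representation formula in that cylinder for the continuous function $\int K(Z,\cdot)F(Z)\,dZ$.

We have $0\le G\le K(\cdot,Z')$, and $G$ is a subsolution away from $Z'$. So \eqref{gradK} holds for $G$. Only Whitney cubes of size $\approx r$ near $Z'$ meet the support of $G\one_{t<s_1}$. Hence
\begin{equation}\label{Gbound}
\|\nabla G\,\one_{t<s_1}\|_*\lesssim r^{-(n+1)}r^{(n+1)/q}=r^{-\alpha}\le W(Z').
\end{equation}
The interior lower bound for $G$ near its pole \cite{Ar} and Harnack's inequality give $G(\cdot,s_1)\gtrsim r^{-n}$ on $E$. Thus $\omega\ge\theta\Gamma\one_E$ for a structural $\theta\in(0,1)$.

\smallskip\noindent\emph{Step 3: cancellation.}
Put $\nu=\omega-\theta\Gamma$. The positive measure $\omega-\theta\Gamma\one_E$ has mass at most $1-3\theta/4$ and is carried by $\{\delta\ge\eps_1r\}$. Also $W\le W(Z')\max\{1,(r/\delta)^\alpha\}$. With \eqref{tail}, this gives
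\[
\int W\,d|\nu|\le\big[\eps_1^{-\alpha}(1-3\theta/4)+\theta/4\big]W(Z').
\]
Choose $\alpha_0\le\beta$ so that $\eps_1^{-\alpha_0}(1-3\theta/4)\le1-\theta/2$. Since $K\omega=K\nu+\theta w\one_{t>s_1}$, we obtain from \eqref{mink}, \eqref{sweep} and \eqref{Gbound} that
\begin{equation}\label{contr}
\|\nabla K(\cdot,Z')\|_*\le\big[C+(1-\theta/4)M\big]W(Z')+\theta\|\nabla w\|_* .
\end{equation}

\smallskip\noindent\emph{Step 4: the estimate for $w$.}
Let $R\ge8$ be a constant to be chosen. If $Rr\ge1$, then H\"older's inequality and $(N)_p$ give $\|\nabla w\|_*\lesssim r^{-(n+1)/p'}\le R^{n+1}W(Z')$.

Suppose that $Rr<1$, and put $D(Z)=\|Z-(y,s)\|$. H\"older's inequality and $(N)_p$ now give
\[
\|\nabla w\,\one_{D<Rr}\|_*\lesssim(Rr)^{(n+1)(1/q-1/p)}r^{-(n+1)/p'}\le R^{n+1}r^{-\alpha}.
\]
The rest of $T$ is covered by the sets $T\cap\{\rho\le D<2\rho\}$, where $\rho=2^jRr<1$ and $j\ge0$, and by $T\cap\{D\ge1\}$, for which we put $\rho=1$. Each of these sets is covered by boundedly many cubes $J_{c\rho}$ whose $C_1$-dilates are at distance at least $\rho/4$ from the support of $g$. In these dilates $w$ is a null solution and $|w|\lesssim\rho^{-n}$. By \eqref{locM}, each set contributes at most $CM\rho^{-\alpha}$. The sum over $\rho$ is at most $C_\alpha M(Rr)^{-\alpha}$.

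Choose $R$ so that $C_\alpha R^{-\alpha}\le\frac18$. In both cases $\|\nabla w\|_*\le(C+M/8)W(Z')$. Inserting this in \eqref{contr} and taking the supremum over $Z'$, we get $M\le C+(1-\theta/8)M$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $q_0$ by $(n+1)/q_0'=\alpha_0$, so that $q_0<2$. By H\"older's inequality it suffices to treat $q=\min(p,q_0)$.

Let $r\le2R_0$, and rescale so that $r=1$. Cover $J_{3/2}\cap\Omega$ by boundedly many cubes $J_c(Z_i)$ with $J_{C_0C_1c}(Z_i)\subset J_2$. On each of them subtract a constant from $u$, and use \eqref{poinc} and \eqref{locM}, where now $M\le C$. Letting $\kappa\to0$, we get
\[
\|\wN_1(|\nabla u|\one_{J_{3/2}})\|_{q}\lesssim\Big(\fint_{J_2}|\nabla u|^2\Big)^{1/2}.
\]
If $Q_Z$ meets $J_1$, cover $Q_Z\cap J_1$ by boundedly many backward cubes of size $\approx\delta(Z)$ whose $C_0$-dilates lie in $2Q_Z\cap J_{3/2}$. By \eqref{poinc}, the $L^2$ average of $|\nabla u|\one_{J_1}$ over $Q_Z$ is controlled by the $L^1$ average of $|\nabla u|\one_{J_{3/2}}$ over $2Q_Z$. This proves \eqref{loc}.

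If $r>2R_0$, then $J_r\cap\Omega$ is the product of $\OO$ and a time interval. Cover it by $O(r^2/R_0^2)$ consecutive cubes $J_{R_0}$. The corresponding maximal functions have supports of bounded overlap. Sum the $q$-th powers of the estimates just proved, and apply H\"older's inequality, using $q<2$. This gives \eqref{loc}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $b$ be bounded and supported in $\Delta_r(\xi_0)$, $\xi_0=(x_0,t_0)$, with $\int b=0$. We claim that
\begin{equation}\label{horm}
\int_{\pom\setminus\Delta_{Cr}(\xi_0)}\wN(\nabla Sb)\,d\sigma\lesssim\|b\|_1 .
\end{equation}
Put $D(Z)=\|Z-\xi_0\|$, and let $C'$ be a large structural constant. The part of $\nabla Sb$ in $\{D<C'r\}$ does not contribute to \eqref{horm} if $C$ is large.

Let $\rho$ be dyadic, with $C'r\le\rho\le C'R_0$. Apply \eqref{holder} to $K$ in its second variable. Since $\int b=0$, we get
\[
|Sb|\lesssim(r/\rho)^\gamma\rho^{-n}\|b\|_1\quad\text{on }\{\rho/2\le D\le4\rho\}.
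\]
Cover $\{\rho\le D<2\rho\}$ by boundedly many boundary and interior cubes of size $c\rho$. Theorem \ref{T1} with $q=1$ and Caccioppoli's inequality give
\[
\|\wN(|\nabla Sb|\one_{\rho\le D<2\rho})\|_1\lesssim\rho^{n}(r/\rho)^\gamma\rho^{-n}\|b\|_1 .
\]
These bounds are summable in $\rho$. This proves \eqref{horm} if $\OO$ is unbounded.

If $\OO$ is bounded, the region $D\ge C'\max(r,R_0)$ remains. It consists of early times, when $Sb=0$, and of times later than $t_1+4R_0^2$, where $t_1=t_0+r^2+R_0^2$. At time $t_1$ the function $Sb$ has mean zero and is $O(R_0^{-n}\|b\|_1)$. The energy identity, Poincar\'e's inequality on $\OO$ and \eqref{moser} give
\[
|Sb(X,t)|\lesssim e^{-c(t-t_1)/R_0^2}R_0^{-n}\|b\|_1\quad\text{for }t\ge t_1 .
\]
Apply Theorem \ref{T1} on consecutive time intervals of length $R_0^2$ and sum. This completes the proof of \eqref{horm}.

The operator $g\mapsto\wN(\nabla Sg)$ is sublinear and bounded on $L^p$, and $\pom$ is a space of homogeneous type. By \eqref{horm}, the Calder\'on--Zygmund decomposition gives weak type $(1,1)$; see \cite[Chapter I]{St}. Marcinkiewicz interpolation then gives $(N)_q$ for $1<q<p$. Finally, if $b$ is an atom, so that also $|b|\le\sigma(\Delta_r)^{-1}$, then H\"older's inequality and $(N)_p$ bound the integral over $\Delta_{Cr}(\xi_0)$. Hence $\|\wN(\nabla Sb)\|_1\lesssim1$. \qed

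\section{Proof of Theorem \ref{T3}}

We build a branching waveguide that reaches the boundary along a Cantor set of codimension one. It carries a mode that decays very slowly toward this set and that no boundary datum can excite. All other modes decay fast.

\subsection{The cross-section}
We need an eigenfunction with zero Cauchy data, as in \cite{Fi}, but it must be the first nonconstant one and be followed by a large gap. The alternation of modes in Step 3 below is the idea of \cite{Pl,Mi}.

\begin{lemma}\label{cross}
For each $\eps\in(0,1)$ there are a Lipschitz domain $\Sigma$ in the unit ball of $\R^3$, a symmetric, bounded, uniformly elliptic matrix $B$ on $\Sigma$, and a Lipschitz function $\phi$ vanishing on $\partial\Sigma$, with $\|\phi\|_2=1$, such that for all $w\in W^{1,2}(\Sigma)$:
\begin{gather}
\int_\Sigma B\nabla\phi\cdot\nabla w=\eps\int_\Sigma\phi w,\label{eig}\\
\int_\Sigma w^2\le\eps\int_\Sigma B\nabla w\cdot\nabla w\quad\text{if }\int_\Sigma w=\int_\Sigma w\phi=0.\label{gap}
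\end{gather}
\end{lemma}

\begin{proof}
We work on $(\R/2\pi\mathbb Z)^2\times(-1-\eta,1+\eta)$, $\eta\le1$, with coordinates $(\theta_1,\theta_2,a)$. This embeds in the unit ball with constant Jacobian. To see this, put $v=\sqrt{a+3}\,(\cos\theta_2,\sin\theta_2)$, map $(\theta_1,v)$ to $(\sqrt{v_1+4}\cos\theta_1,\sqrt{v_1+4}\sin\theta_1,v_2)$, and dilate. It suffices to make $\phi$ a Neumann eigenfunction with eigenvalue $2$, and the third Neumann eigenvalue at least $2\eps^{-2}$. We then multiply $B$ by $\eps/2$. Everything will be even in $a$.

\smallskip\noindent\emph{Step 1: the circle.}
Let $b=t$ on two antipodal arcs of small length $t$, and $b=1/t$ elsewhere. Let $0<\mu_1\le\mu_2$ be the next two eigenvalues of $-\partial(b\,\partial)$ after $0$. The test function that equals $\pm1$ on the long arcs and is linear on the short ones gives $\mu_1\lesssim1$. A function with mean zero on each long arc satisfies $\int w^2\lesssim t\int b\,w'^2$, so $\mu_2\gtrsim1/t$.

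After dividing $b$ by $\mu_1$, we have $\mu_1=1$ and $\mu_2$ as large as we please. Let $(bf')'=-f$, $f\ne0$. By uniqueness for this ODE, $f^2+bf'^2\approx1$. In the rest of the proof, implicit constants may depend on $b$ and $f$.

\smallskip\noindent\emph{Step 2: the core $|a|<1$.}
For small $\mu>0$ put
\[
B=\operatorname{diag}(b(\theta_1),\mu^{-2},\mu^{-2}),\qquad\phi=f(\theta_1)\frac{\cos\mu a}{\cos\mu}.
\]
Then $\divg B\nabla\phi+2\phi=0$. At $a=1$ the value of $\phi$ is $f$, and its flux is $-\mu^{-1}(\tan\mu)f$.

\smallskip\noindent\emph{Step 3: the layer $1<a<1+\eta$.}
Put $r=1+\eta-a=\eta e^{-s}$, so that $s\in(0,\infty)$. Let $T\ge4$ be large and $\kappa=\eta\tan\mu/(4T\mu)\approx\eta/T$. For $j\ge0$ let $k_j=\lceil e^j\rceil$, and let $i(j)$ be $1$ for even $j$ and $2$ for odd $j$. Put $e_0=f(\theta_1)$ and $b_0=b$. For $j\ge1$ put $e_j=\cos(k_j\theta_{i(j)})$ and $b_j=1$. Thus $(b_je_j')'=-k_j^2e_j$ for all $j$. Define
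\[
A_j=e^{-4Ts-T(s-j)^2},\qquad\chi_j=\chi(s-j),\qquad\phi=\sum_{j\ge0}\chi_jA_je_j ,
\]
where $\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac34,\frac34]$. Primes on $A_j$ and $\chi_j$ denote derivatives in $a$. For $|s-j|<1$ we have $rk_j\approx\eta$ and
\[
A_j'=-\frac{\nu_j}{r}A_j,\qquad A_j''=\frac{\nu_j^2-\nu_j-2T}{r^2}A_j,\qquad\nu_j:=4T+2T(s-j)\in[2T,6T].
\]
Let $B_0$ be diagonal, with entry $\kappa$ in the direction $a$. On $\{|s-j|<1\}$ let its entry in the direction $\theta_{i(j)}$ be $p_jb_j$, where
\[
p_j=k_j^{-2}(\kappa A_j''/A_j+2)\approx\kappa T^2/\eta^2 .
\]
The even $j$ define the $\theta_1$ entry almost everywhere, and the odd $j$ define the $\theta_2$ entry. The matrix $B_0$ is bounded and uniformly elliptic. Write $|v|_{B_0}^2=B_0v\cdot v$. On $\{|s-j|<1\}$ we have
\begin{equation}\label{mode}
\divg B_0\nabla(A_je_j)+2A_je_j=0,\qquad|\nabla(A_je_j)|_{B_0}\approx\sqrt\kappa\,TA_j/r .
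\end{equation}

So $\divg B_0\nabla\phi+2\phi$ vanishes, except where $\frac34<|s-j|<1$ for some $j$. There it equals $h_je_j$, where $h_j=\kappa(\chi_j''A_j+2\chi_j'A_j')=O(\kappa TA_j/r^2)$. Now $h_je_j=\divg V$, where $V$ points in the direction $\theta_{i(j)}$ and has component $-h_jk_j^{-2}b_je_j'$. It satisfies $|V|_{B_0^{-1}}\lesssim\sqrt\kappa A_j/r$.

In this region exactly one other mode $l=j\pm1$ is present, with $\chi_l=1$ and $A_j\le e^{-T/2}A_l$. By \eqref{mode} we can fix $T$, independently of $\mu$ and $\eta$, so that $|V|_{B_0^{-1}}\le\frac16|\nabla\phi|_{B_0}$. For vectors $v\neq0$ and $v'$, the symmetric matrix
\[
|v|^{-2}(v\otimes v'+v'\otimes v)-|v|^{-4}(v\cdot v')\,v\otimes v
\]
maps $v$ to $v'$ and has norm at most $3|v'|/|v|$. Apply this to $v=B_0^{1/2}\nabla\phi$ and $v'=-B_0^{-1/2}V$. We obtain a symmetric $B_1$ with $B_1\nabla\phi=-V$ and $-\frac12B_0\le B_1\le\frac12B_0$. Put $B_1=0$ elsewhere, and $B=B_0+B_1$. Then $\divg B\nabla\phi+2\phi=0$ in the layer.

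At $a=1$ the value of $\phi$ is $f$ and its flux is $-4T\kappa f/\eta$. These match Step 2. As $a\to1+\eta$, both $\phi$ and $\nabla\phi$ tend to $0$. Hence $\phi$ is a Neumann eigenfunction that vanishes on the boundary.

\smallskip\noindent\emph{Step 4: the gap.}
Let $\mathcal E=\int B\nabla w\cdot\nabla w$, and suppose that $w$ is orthogonal to $1$ and $f$ on the core. Separation of variables gives $\int_{\rm core}w^2\le\max(\mu_2^{-1},\mu^2)\mathcal E$. The trace inequality and integration in $a$ give
\[
\int_{\rm layers}w^2\lesssim\eta\int_{\rm core}w^2+(\eta\mu^2+\eta^2/\kappa)\mathcal E,\qquad\eta^2/\kappa\approx T\eta .
\]
Take $\mu_2$ large, then fix $T$, and then take $\mu$ and $\eta$ small. By the min-max principle, the third eigenvalue is as large as required.
\end{proof}

\subsection{The operator}
Write $X=(x,h)\in\R^{n-1}\times(0,\infty)$, $x=(x',z)\in\R^{n-4}\times\R^3$ and $y=(x',h)$. Put
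\[
N=2^{n-1},\qquad\ell=N^{-1/(n-2)}<\tfrac12,\qquad D_r=\{X\in\R^n_+:|X|_\infty<r\},
\]
and fix $\tau>1$ with $\tau\ell<\frac12$. Let $f_j(X)=\ell X+(a_j,0)$, where $a_1,\dots,a_N$ are the points of $\{\pm\frac12\}^{n-1}$. The boxes $f_j(D_\tau)$ have disjoint closures and lie in $D_1$.

Let $\mathcal F$ be the set of similarities $F=f_1^{-m}\circ f_{j_1}\circ\dots\circ f_{j_k}$ with $m,k\ge0$, and let $|F|$ be the ratio of $F$. The images of the cell $\mathcal C=D_\tau\setminus\bigcup_jf_j(D_\tau)$ under $\mathcal F$ tile $\R^n_+$. The set
\[
E=\bigcap_{k\ge0}\ \bigcup_{|F|=\ell^k}\overline{F(D_\tau)}
\]
is a closed null subset of $\R^{n-1}$, and $\dist(\cdot,E)\approx|F|$ on $F(\mathcal C)$.

Let $\rho_0(x')=(\frac12-|x'|_\infty)_+$. The \emph{lens} with center $b\in\R^{n-1}$ and size $t$ is $\{b+t(x',z):|z|<\rho_0(x')\}$. Choose Lipschitz paths $b_j(h)\in(-1,1)^{n-1}$, $\frac12\le h\le\frac34$, that are distinct for each $h$, with
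\[
b_j(\tfrac12)=a_j,\qquad b_j(\tfrac34)=(b_j',0),\qquad|b_j'|_\infty<\tfrac12 .
\]
For a small $t_0$ we define a subset of $\mathcal C$ by its slices at height $h$:
\begin{itemize}
\item for $1\le h<\tau$, the lens with center $0$ and size $1$;
\item for $\frac34\le h\le1$, the set $\{|z|<\rho(x',h)\}$, where $\rho$ is affine in $h$, equal to $\rho_0$ at $h=1$ and to $\sum_jt_0\rho_0((x'-b_j')/t_0)$ at $h=\frac34$;
\item for $\frac12\le h\le\frac34$, the $N$ disjoint lenses with centers $b_j(h)$ and size $t_0$;
\item for $\tau\ell\le h\le\frac12$, the lenses with centers $a_j$ and size affine in $h$, equal to $t_0$ at $h=\frac12$ and to $\ell$ at $h=\tau\ell$.
\end{itemize}
The images of this set under $\mathcal F$ fit together. Their union is a disjoint union of three-dimensional balls $\{y\text{ fixed},\ |z-c|<\rho\}$. The set $\TT$ of these balls is a connected manifold with local coordinates $y$. On $\TT$ the functions $c$ and $\rho>0$ have bounded gradients, and $\rho\lesssim h$. All of this depends only on $n$.

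Let $\eps$ be small, and take $\Sigma,B,\phi$ from Lemma \ref{cross}. The \emph{guide} $\GG$ is the set of points with $z=c(y)+\rho(y)\zeta$, $\zeta\in\Sigma$. In the coordinates $(y,\zeta)\in\TT\times\Sigma$ we have $dX=\rho^3\,dy\,d\zeta$. We define the symmetric matrix $A$ on $\GG$, in these coordinates, by
\[
A\nabla u\cdot\nabla u=|\partial_hu|^2+\eps^{-1}|\nabla_{x'}u|^2+\rho^{-2}B(\zeta)\nabla_\zeta u\cdot\nabla_\zeta u .
\]
It is bounded and uniformly elliptic because $\nabla c$ and $\nabla\rho$ are bounded.

Let $\eta>0$ be small, depending on $\eps$, and let $\nu=\nabla|X|_\infty$. On $\{1<|X|_\infty<\tau,\ h>\eta\}\setminus\GG$ put $A=I-(1-\eta)\nu\otimes\nu$. Put $A=I$ on the rest of $\mathcal C\setminus\GG$, and extend by $A\circ F=A$. Then $A=I$ where $h<c_\eps\dist(X,E)$, for some $c_\eps>0$.

\subsection{The hidden mode}
For functions on $\TT$ put
\[
\mathfrak a(\psi,\chi)=\int_\TT\Big[\rho^3\big(\partial_h\psi\,\partial_h\chi+\eps^{-1}\nabla_{x'}\psi\cdot\nabla_{x'}\chi\big)+\eps\rho\,\psi\chi\Big]dy .
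\]
Let $H$ be the Hilbert space of all $\psi\in W^{1,2}_{\rm loc}(\TT)$ with $\mathfrak a(\psi,\psi)<\infty$. Compactly supported functions are dense in $H$ and in $H\cap L^2(\rho^3dy)$. To see this, cut off where $\rho$ is small and where $|X|$ is large, with cutoffs whose gradients are $O(1/\rho)$.

For $\psi\in H$, the function $\phi\psi=\phi(\zeta)\psi(y)$, extended by zero outside $\GG$, has gradient in $L^2(\R^n_+)$ and zero trace. For $u$ with $\nabla u\in L^2(\R^n_+)$ put
\[
m_u(y)=\int_\Sigma u(y,\zeta)\phi(\zeta)\,d\zeta .
\]
Since $\int\phi=0$, Poincar\'e's inequality on $\Sigma$ shows that $m_u\in H$. By \eqref{eig},
\begin{equation}\label{sep}
\int A\nabla u\cdot\nabla(\phi\psi)\,dX=\mathfrak a(m_u,\psi),\qquad\int u\,\phi\psi\,dX=\int_\TT\rho^3m_u\psi\,dy ,
\end{equation}
where the second identity requires $u,\phi\psi\in L^2$.

Take $u=Sg$, and test the equation with $\phi\psi$. The datum $g$ does not appear, because $\phi\psi$ has zero trace. So $\int\rho^3\psi\,\partial_tm_u+\mathfrak a(m_u,\psi)=0$, and $m_u=0$ for early times. The energy identity gives
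\begin{equation}\label{hidden}
m_{Sg}=0\quad\text{for every }g .
\end{equation}

\subsection{Decay of the other modes}

\begin{lemma}\label{decay}
If $\eps$ and then $\eta$ are small enough, the following holds. Let $\xi\in E\times\R$, and let $u$ be a null solution in $Q_R(\xi)$ with $|u|\le1$ and $m_u=0$. Then, for $r\le R/2$,
\[
\Big(\fint_{Q_r(\xi)}|\nabla u|^2\Big)^{1/2}\le C_\eps(r/R)^{1/2}R^{-1}.
\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n$. First let $u=u(X)$ solve $\divg A\nabla u=f$ in $D_\tau$, with zero Neumann data on $h=0$ and with $m_u=0$. Put $\mathcal E(r)=\int_{D_r}A\nabla u\cdot\nabla u$.

For $1<r<\tau$ let $S_r=\{|X|_\infty=r\}\cap\R^n_+$. The guide meets $S_r$ only on the top face, and there $\rho=\rho_0(x')$ and $c=0$. So on $S_r$
\[
A\nabla u\cdot\nabla u=a_\nu|\partial_\nu u|^2+e_{\tan},\qquad A\nabla u\cdot\nu=a_\nu\partial_\nu u .
\]
Here $a_\nu=1$ on $\GG$ and on $\{h\le\eta\}$, and $a_\nu=\eta$ elsewhere. The form $e_{\tan}$ involves only tangential derivatives and does not depend on $\eta$. Let $c_r$ be the mean of $u$ over $S_r\cap\GG$. We claim that
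\begin{equation}\label{slice}
\int_{S_r}a_\nu|u-c_r|^2\le C\eps\int_{S_r}e_{\tan}.
\end{equation}

Let $\bar u(x')$ be the mean of $u$ over $\zeta\in\Sigma$. Since $m_u=0$ and $\rho\le1$, \eqref{gap} gives $\int_{S_r\cap\GG}|u-\bar u|^2\le\eps\int_{S_r}e_{\tan}$. Poincar\'e's inequality on a cube with the weight $\rho_0^3$, and the factor $\eps^{-1}$ in $A$, give $\int_{S_r\cap\GG}|\bar u-c_r|^2\le C\eps\int_{S_r}e_{\tan}$. Outside the guide, the Sobolev--Poincar\'e inequality on $S_r$ gives
\[
\eta\int_{S_r}|u-c_r|^2+\int_{S_r\cap\{h\le\eta\}}|u-c_r|^2\le C'_\eps\,\eta^{2/(n-1)}\int_{S_r}e_{\tan},
\]
with $C'_\eps$ independent of $\eta$. Taking $\eta$ small proves \eqref{slice}.

For almost every $r\in(1,\tau)$, Green's formula, \eqref{slice}, and the trace and Poincar\'e inequalities give
\[
\mathcal E(r)=\int_{S_r}(u-c_r)a_\nu\partial_\nu u-\int_{D_r}f(u-c_r)\le C\sqrt\eps\,\mathcal E'(r)+C_\eps\|f\|_\infty\mathcal E(\tau)^{1/2}.
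\]
Integrating in $r$, we get $\mathcal E(1)\le C\sqrt\eps\,\mathcal E(\tau)+C_\eps\|f\|_\infty^2$.

Put $e(F)=|F|^{-n}\int_{F(D_\tau)}A\nabla u\cdot\nabla u$. Recall that $f_j(D_\tau)\subset D_1$. By scaling, if $\eps$ is small,
\[
e(F\circ f_j)\le\ell\,e(F)+C_\eps|F|^2\|f\|_\infty^2 .
\]
By iteration, whenever $F'(D_\tau)\subset F(D_\tau)$,
\begin{equation}\label{iter}
e(F')\le C_\eps\frac{|F'|}{|F|}\big(e(F)+|F|^2\|f\|_\infty^2\big).
\end{equation}

Now let $u$ be as in the lemma, with $\xi=(x,t)$. Since $A$ is symmetric and time independent, $\partial_tu$ is also a null solution. The energy inequality and \eqref{moser} give $|\partial_tu|\le C_\eps R^{-2}$ in $Q_{R/2}(\xi)$. Apply \eqref{iter} at each time, with $f=\partial_tu$, to boxes with $x\in\overline{F'(D_1)}$, $|F'|\approx r$ and $|F|\approx R$. The elliptic Caccioppoli inequality gives $e(F)\le C_\eps R^{-2}$, and the lemma follows. If $r\approx R$, Caccioppoli's inequality alone suffices.
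\end{proof}

\subsection{Solvability of $(N)_p$}
Implicit constants may depend on $\eps$ in this subsection. Fix $c_0>0$. We first show that, if $\xi=(x,t)\in\pom$ and $r\ge c_0\dist(x,E)$, then
\begin{equation}\label{far}
\Big(\fint_{Q_r(\xi)}|\nabla S(g\one_{\pom\setminus\Delta_{4r}(\xi)})|^2\Big)^{1/2}\lesssim\inf_{\Delta_r(\xi)}\MM g=:m .
\end{equation}
For $R=2^jr$, $j\ge2$, the solution with datum $g\one_{\Delta_{2R}\setminus\Delta_R}$ is a null solution in $Q_{R/2}(\xi)$. It is $O(Rm)$ there, by \eqref{gauss}. For large $j$, use \eqref{hidden} and Lemma \ref{decay} at the point of $E\times\{t\}$ nearest to $\xi$. For the other $j$, use Caccioppoli's inequality. The contribution to \eqref{far} is $O(2^{-j/2}m)$, and \eqref{far} follows.

Cover $\pom\setminus(E\times\R)$ by cubes $\Delta_i=\Delta_{r_i}(\xi_i)$ with $r_i\approx\dist(x_i,E)$. We arrange that $A=I$ in $Q_{40r_i}(\xi_i)$ and that the cubes $\Delta_{40r_i}(\xi_i)$ have bounded overlap. Put $g_i=g\one_{\Delta_{40r_i}(\xi_i)}$, and let $S_0$ be the solution operator for the heat equation. We claim that
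\begin{equation}\label{ptw}
\wN(\nabla Sg)\lesssim\MM g+\wN(\nabla S_0g_i)\quad\text{on }\Delta_i .
\end{equation}
Let $\xi\in\Delta_i$, and let $Z$ be a point of its cone, at height $h$.

If $h\ge r_i$, then $Q_Z\subset Q_{3h}(\xi)$, and \eqref{far} handles the data outside $\Delta_{12h}(\xi)$. The remaining data give a solution that is $O(h\MM g(\xi))$ on $2Q_Z$, and Caccioppoli's inequality applies.

If $h<r_i$, then $Q_Z\subset Q_{4r_i}(\xi_i)$. Write $Sg=S_0g_i+S(g-g_i)+(S-S_0)g_i$. The last two terms are null solutions of the heat equation in $Q_{40r_i}(\xi_i)$. By \eqref{far} with $r=10r_i$, the gradient of $S(g-g_i)$ is $O(\MM g(\xi))$ in $Q_{4r_i}(\xi_i)$. Both kernels have spatial integral at most $1$, so the mean of $|(S-S_0)g_i|$ over $Q_{40r_i}(\xi_i)$ is $O(r_i\MM g(\xi))$. Hence its gradient obeys the same bound. This proves \eqref{ptw}.

The heat equation on the half-space satisfies $(N)_p$ for all $1<p<\infty$; see \cite{FR}. Summing the $p$-th powers of \eqref{ptw} over $i$ proves part (1) of Theorem \ref{T3}.

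\subsection{Failure of localization}
Let $k_0\ge0$ be a nonzero function in $C_c(\TT)$, supported in $\{h>10\}$. Let $\psi\in H$ solve $\mathfrak a(\psi,\chi)=\int k_0\chi$ for all $\chi\in H$. Then $\psi\ge0$, and $\psi>0$ by Harnack's inequality. By \eqref{sep}, $u=\phi\psi$ is a time independent null solution in $\{h<10\}$, with $\nabla u\in L^2(\R^n_+)$.

We show that $\psi$ decays slowly. Until further notice, constants depend only on $n$. Let $\mathcal F_j$ be the set of the $N^j$ maps $F\in\mathcal F$ with $|F|=\ell^j$ and $F(D_\tau)\subset D_\tau$. Let $\TT_j$ be the part of $\TT$ lying in the cells $F(\mathcal C)$, $F\in\mathcal F_j$. Since $N\ell^{n-2}=1$,
\[
\int_{\TT_j}(\rho+\rho^3h^{-2})\,dy\lesssim1 .
\]
Let $\chi$ be supported in the part of $\TT$ inside $D_\tau$, and be a piecewise linear function of $h$ there. We take it equal to $1$ on $[\tau\ell^{k+1},1]$ and to $0$ outside $(\tau\ell^{k+2},\tau)$. Test the equation for $\psi$ with $\chi^2/(\psi+t)$, and let $t\to0$. This gives
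\begin{equation}\label{log}
\sum_{j=1}^k\int_{\TT_j}\rho^3|\nabla\log\psi|^2\le4\int\rho^3|\partial_h\chi|^2+2\eps\int\rho\chi^2\lesssim1+\eps k .
\end{equation}

Fix a ball $U$ compactly contained in $\TT_0\cap\{1<h<\tau\}$. Let $l(F)$ be the mean of $\log\psi$ over $F(U)$, and let $l_j$ be the average of $l(F)$ over $F\in\mathcal F_j$. Join $U$ to the balls $f_i(U)$ by a fixed connected set, compactly contained in $\TT$ and lying in $\TT_0\cup\TT_1$. Poincar\'e's inequality on the images of this set, together with $|F|^{n-2}=N^{-j}$, gives
\[
|l_{j+1}-l_j|^2\lesssim\int_{\TT_j\cup\TT_{j+1}}\rho^3|\nabla\log\psi|^2 .
\]
By \eqref{log} and the Cauchy--Schwarz inequality, $|l_k-l_1|\lesssim\sqrt{k(1+\eps k)}$. Therefore
\begin{equation}\label{slow}
\liminf_{k\to\infty}l_k/k\ge-C_n\sqrt\eps .
\end{equation}

Constants may now depend on $\eps$ again. By Jensen's inequality,
\[
\int_{F(U)\times\Sigma}|\nabla u|^2dX\ge\|\nabla\phi\|_2^2\int_{F(U)}\rho\psi^2dy\gtrsim|F|^{n-2}e^{2l(F)} .
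\]
This region lies at height $\approx|F|$, above the middle half of the base of $F(D_1)$. So, for $F\in\mathcal F_k$ with $k$ large and for $-3<t<-1$, we have $\wN(|\nabla u|\one_{J_2(0)})\gtrsim|F|^{-1}e^{l(F)}$ on a subset of that base of measure $\gtrsim|F|^{n-1}$. The bases are disjoint. By Jensen's inequality again,
\[
\|\wN(|\nabla u|\one_{J_2(0)})\|_q^q\gtrsim\sum_{F\in\mathcal F_k}\ell^{k(n-1-q)}e^{ql(F)}\ge\ell^{-k(q-1)}e^{ql_k}.
\]
Choose $\eps$ so small that also $qC_n\sqrt\eps<(q-1)\log(1/\ell)$. By \eqref{slow}, the right side tends to infinity with $k$. This proves part (2). \qed

\section{Proof of Theorem \ref{T4}}

Write $X=(x,h)$, and let $\eps$ be small. We will obtain $|a-1|\le C\eps$, which suffices.

\subsection{The Neumann problem}
We show that $(N)_p$ holds for all $p$ whenever $a=a(h,t)$ and $\|a-1\|_\infty$ is small.

A null solution of $w_t=(aw_h)_h$ on the half-line satisfies, for cubes centered at $h=0$,
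\begin{equation}\label{1d}
\osc_{J_r}w\lesssim(r/R)^{3/2}\osc_{J_R}w .
\end{equation}
Indeed, as $\|a-1\|_\infty\to0$, bounded null solutions converge along subsequences to even caloric functions, whose oscillation on $J_\theta$ is $O(\theta^2)$. This gives \eqref{1d} with constant $1$ for one small ratio $r/R=\theta$, and we iterate.

For a boundary pole, the kernel is
\[
K(x,h,t;\bar x,0,s)=p_{t-s}(x-\bar x)\,k(h,t;s),
\]
where $p_t$ is the heat kernel of $\R^{n-1}$ and $k$ is the Neumann kernel of the half-line. Put $\mathcal K(x,t;\bar x,s)=\nabla p_{t-s}(x-\bar x)\,k(0,t;s)$.

Let $Z$ be a point at height $h$ in the cone at $\xi=(x,t)$. Split $g$ at the time $t-100h^2$. By \eqref{gauss}, the later part gives a solution that is $O(h\MM g(\xi))$ on $2Q_Z$. So it contributes $O(\MM g(\xi))$ to the average of the gradient over $Q_Z$. For the earlier part let $R=\sqrt{t-s}\ge10h$. By \eqref{1d} and Caccioppoli's inequality, the $L^2$ average over $Q_Z$ of $\nabla K(\cdot;\bar x,0,s)-(\mathcal K(\xi;\bar x,s),0)$ is at most
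\[
C(h/R)^{1/2}R^{-n-1}e^{-c|x-\bar x|^2/R^2}.
\]
The integral of this against $|g|$ is $O(\MM g(\xi))$. Hence
\[
\wN(\nabla Sg)(\xi)\lesssim\MM g(\xi)+\sup_{h>0}\Big|\int_{s<t-100h^2}\mathcal K(\xi;\bar x,s)\,g(\bar x,s)\,d\bar x\,ds\Big| .
\]

By \eqref{holder} and \eqref{gauss}, $\mathcal K$ is a parabolic Calder\'on--Zygmund kernel. The truncations above differ from truncations in the parabolic distance by $O(\MM g)$. The Fourier transform of $\mathcal K$ in $x$ is $O(|\zeta|e^{-|\zeta|^2(t-s)}(t-s)^{-1/2})$. So by Schur's test in time, the truncations are uniformly bounded on $L^2$. Cotlar's inequality \cite[Chapter I, \S7]{St} now gives $(N)_p$ for all $1<p<\infty$.

\subsection{The Dirichlet problem}
We choose numbers $h_j\le h_{j-1}/8$, with $h_0=1$ and $h_j^{-2}$ an integer. Put
\[
\Pi_0=1,\qquad\Pi_j(t)=\Pi_{j-1}(t)\big(1+\eps\cos(t/h_j^2)\big).
\]
Let $P_j$ be the periodic primitive of $\Pi_j-\Pi_{j-1}$ with mean zero. Since $\Pi_{j-1}$ is a positive trigonometric polynomial, we can take $h_j$ so small that
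\[
h_j^{-2}|P_j|+|P_j'|+h_j^2|P_j''|\le5\eps\,\Pi_{j-1}.
\]
The measures $\Pi_j\,dt$ converge weakly to a Riesz product $\mu$, which is singular \cite[Chapter V, \S7]{Zy}.

Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
V(h,t)=t+\frac{h^2}2+\sum_{j\ge1}\chi(h/h_j)\Big(P_j(t)+\frac{h^2}2P_j'(t)\Big).
\]
Let $h_{k+1}\le h<h_k$ with $k\ge1$. The terms with $j>k$ vanish, and those with $j<k$ have $\chi=1$. Also $\Pi_{j-1}\le2^{k-j}\Pi_{k-1}$ and $(h/h_j)^2\le64^{j-k}$ for $j\le k$. Hence
\[
V_t=(1+O(\eps))\Pi_{k-1},\qquad V_{hh}=(1+O(\eps))\Pi_{k-1},\qquad|V_h|\lesssim h\,\Pi_{k-1}\le2^kh .
\]
For $h\ge h_1$ we have $V_t=V_{hh}=1$. So $a=V_t/V_{hh}$ is smooth for $h>0$, and $|a-1|\le C\eps$.

The function $v=V_h$ solves $Lv=0$ and vanishes on $\pom$. As $h\to0$, $V(h,\cdot)$ converges uniformly to a primitive of $\mu$. So the positive measures $av_h\,dt=V_t\,dt$ converge weakly to $\mu$.

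Suppose that $(D)^*_{p'}$ is solvable. Let $U$ be the adjoint solution with trace $\varphi\in C_c^\infty$, and fix $\zeta\in C_c^\infty(\R^{n+1})$. Green's formula gives, for $H>0$,
\[
\int_{h=H}\zeta\,(Uav_h-vaU_h)=\int_{h>H}\big(vU\partial_t\zeta-UA\nabla v\cdot\nabla\zeta+vA\nabla U\cdot\nabla\zeta\big).
\]
Average over $H\in(h_k/2,h_k)$, and let $k\to\infty$. The term $vaU_h$ contributes $O(2^kh_k^{1/2}\|\nabla U\|_2)$, which tends to $0$. Since $U$ is continuous up to the boundary, the left side tends to $\int\zeta\varphi\,dx\,d\mu(t)$. By the bounds on $v$, and by Caccioppoli's inequality for $U$, the right side is at most
\[
C_\zeta\Big(1+\sum_k2^kh_k\Big)\|N(U)\|_{p'}\lesssim\|\varphi\|_{p'} .
\]
So $\zeta\,dx\,d\mu$ has a density in $L^p$. This contradicts the singularity of $\mu$. \qed

\end{document}
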